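\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,mathtools}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\move}[1]{\xrightarrow{#1}}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Orch}{Orch}
\DeclareMathOperator{\dep}{depth}

\title{Orchard Network Space has Diameter $\Theta((n+k)\log n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phylogenetic networks are often inferred by searching through a space of networks with local rearrangement moves. Van Iersel, Janssen, Jones and Murakami proved that the rNNI space of binary orchard networks with $n$ leaves and $k$ reticulations has diameter $O(kn+n\log n)$, and asked whether this is tight. Here, we show that the diameter is at most $4(n+k)\ceil{\log_2 n}$, and that this is optimal up to an absolute constant factor whenever the space contains more than one network. We also determine exactly when local tail moves alone, or local head moves alone, connect the space, and show that the diameter then has the same order. In addition, we characterize non-binary orchard networks by a time labelling of the network itself.
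\end{abstract}

\section{Introduction}
Evolutionary histories that involve hybridization or horizontal gene transfer are modelled by phylogenetic networks. Likelihood-based and Bayesian methods look for a good network by applying small modifications, called rearrangement moves, to a current candidate. A standard example is the rNNI move~\cite{gambette}, which slides the tail or the head of an arc to an adjacent arc. When such a search is confined to a class of networks, one needs to know whether all networks in the class can be reached, and how many moves this takes.

Orchard networks are a natural class for this purpose. They were defined by means of cherry picking~\cite{ess,jm}. Van Iersel, Janssen, Jones and Murakami~\cite{source} then proved that the binary ones are exactly the trees with additional horizontal arcs, a property that they formalized by ``HGT-consistent'' time labellings. With this characterization, they showed that rNNI moves connect the binary orchard networks with $n$ leaves and $k$ reticulations, and that the diameter of this space is at most
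\[4kn+n\ceil{\log_2 n}+2k+6n-8.\]
To our knowledge, this has remained the best bound. They left three questions open: whether the term $kn$ can be reduced or removed, whether distance-1 tail moves or distance-2 head moves suffice on their own, and whether non-binary orchard networks can be characterized by a time labelling without passing to a binary resolution.

In this paper, we answer all three questions. Our main result is that the diameter is $\Theta((n+k)\log n)$, uniformly in $n$ and $k$ (Theorem~\ref{thm:main}). Thus, $kn$ can be replaced by $k\log n$, and the resulting bound is tight. Apart from some exceptional cases, which we list completely, the same holds for distance-1 tail moves and for distance-2 head moves (Theorems~\ref{thm:tail} and~\ref{thm:head}). For non-binary networks, we give each node a lifespan, and show that orchard networks are the trees with additional arcs between coexisting nodes (Theorem~\ref{thm:nonbinary}).

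Our upper bounds follow~\cite{janssen,efm,source} in collecting all reticulations just below the root. In~\cite{source}, each reticulation may have to climb a tree of height almost $n$ to get there. The new step is to rebuild this tree while we work through the network, so that its height is always logarithmic. For head moves, we also use Janssen's idea of changing a tree with the help of a travelling triangle~\cite{janssen}. Connectedness under local tail or head moves was studied for general networks in~\cite{tail,janssen}, and under local tail moves for tree-based networks in~\cite{efm}, but the paths constructed there need not consist of orchard networks. Our lower bound uses the encoding method of Sleator, Tarjan and Thurston~\cite{stt}, which was applied to phylogenetic trees in~\cite{ltz} and to unrooted networks in~\cite{fhmw}.

\section{Preliminaries}
We first fix our terminology for networks and trees, which mostly follows~\cite{source}. Rearrangement moves are defined in Section~\ref{sec:moves}.

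\begin{definition}
A \emph{network} on a set $X$ is a directed acyclic graph without parallel arcs that has one \emph{root} (indegree 0, outdegree 1), and whose other nodes are \emph{tree nodes} (indegree 1, outdegree at least 2), \emph{reticulations} (indegree at least 2, outdegree 1) and \emph{leaves} (indegree 1, outdegree 0). The leaves are identified with the elements of $X$. The network is \emph{binary} if all tree nodes and reticulations have total degree 3.
\end{definition}

Networks are considered up to isomorphisms that fix the leaves. The arc entering a leaf is its \emph{pendant arc}. A node $u$ is \emph{above} a node $v$ if there is a directed path, possibly of length zero, from $u$ to $v$. Two nodes are \emph{incomparable} if neither is above the other.

\subsection{Orchard networks}
\begin{definition}
Let $x,y$ be distinct leaves with parents $p_x,p_y$. The pair $(x,y)$ is a \emph{cherry} if $p_x=p_y$, and a \emph{reticulated cherry} if $p_x$ is a reticulation and $(p_y,p_x)$ is an arc. To \emph{reduce} the pair, delete $x$ in the first case and the arc $(p_y,p_x)$ in the second, and then suppress all nodes of indegree 1 and outdegree 1. A network is \emph{orchard} if a sequence of reductions turns it into a single arc.
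\end{definition}

In a binary network, reductions are undone by two operations. A \emph{split} of $b$ from $a$ subdivides the pendant arc of $a$ and attaches a new leaf $b$ to the new node. A \emph{transfer} $a\to b$ subdivides the pendant arcs of two distinct leaves $a$ and $b$, and adds an arc from the first new node to the second. We write $MW$ for the result of applying a sequence $W$ of such operations to a network $M$.

\begin{observation}\label{obs:words}
A binary network with $n$ leaves and $k$ reticulations is orchard if and only if it arises from a single arc by a sequence of $n-1$ splits and $k$ transfers.
\end{observation}

To \emph{substitute} a network $M$ for a leaf of a network $K$, identify the arc leaving the root of $M$ with the pendant arc of that leaf. By Observation~\ref{obs:words}, the result is a binary orchard network if $K$ and $M$ are.

\subsection{Trees and support trees}
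A \emph{tree} is a binary network without reticulations. Its \emph{top} is the child of the root. The \emph{depth} of a non-root node is its distance from the top, and the \emph{height} of the tree is the largest depth. We write $(A,B)$ for the tree with subtrees $A$ and $B$ below the top. A tree is \emph{ordered} if one of these is designated as its left side, and the other as its right side. No order is imposed at other nodes. If $Y$ contains leaves from both sides of an ordered tree $T$, then $T|Y$ is the ordered tree obtained by keeping only the paths from the root to $Y$ and suppressing nodes of indegree 1 and outdegree 1.

A \emph{support tree} of a network is a set of arcs that contains exactly one incoming arc of each non-root node and at least one outgoing arc of each non-leaf node (cf.~\cite{fs}). Every arc outside a support tree goes from a tree node to a reticulation.

\section{Characterization of non-binary orchard networks}\label{sec:nonbinary}
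In this section, which is independent of the next, networks need not be binary. A node of high degree can take part in several transfers at different times. We therefore let the label of a node mark the start of a period during which the node exists.

\begin{definition}
Let $N$ be a network with support tree $S$, and let $t:V(N)\to\mathbb{R}$ satisfy $t(u)<t(v)$ for all $(u,v)\in S$. The \emph{lifespan} of a non-leaf node $u$ is the half-open interval
\[I(u)=\bigl[\,t(u),\ \max\{t(v):(u,v)\in S\}\,\bigr).\]
We call $(S,t)$ a \emph{lifespan labelling} if $I(u)\cap I(r)\neq\emptyset$ for every arc $(u,r)\notin S$.
\end{definition}

An HGT-consistent labelling of a binary network~\cite{source} is the special case in which $t(u)=t(r)$ for all arcs $(u,r)\notin S$. The following theorem extends \cite[Theorem~1]{source}, and its proof follows the same pattern. A different characterization, by decompositions of the arc set, is given in~\cite{covers}.

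\begin{theorem}\label{thm:nonbinary}
A network is orchard if and only if it admits a lifespan labelling.
\end{theorem}
\begin{proof}
Suppose that $N$ is orchard, and build it by undoing the reductions in steps $1,\dots,m$. Give the root label $0$, the leaves label $m+1$, and every other node the number of the step in which it appears. Let $S$ consist of all arcs except the arcs $(p_y,p_x)$ that are restored when the reduction of a reticulated cherry is undone. New non-leaf nodes are only inserted on pendant arcs, at most one per arc in each step. Hence, $S$ is a support tree along which $t$ increases. If $(u,r)\notin S$ is restored in step $i$, then $t(u),t(r)\le i$, and both nodes have a leaf child just after this step. So in $N$, both have a child in $S$ with label greater than $i$, and $i\in I(u)\cap I(r)$.

Conversely, let $(S,t)$ be a lifespan labelling of $N$. We use induction on the number of arcs, and assume that there is more than one. Raise the labels of all leaves to a common value that exceeds all other labels; this can only enlarge lifespans. Let $v$ be a non-leaf node with the largest label, and note that $v$ is not the root.

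If $v$ is an endpoint of an arc $(u,r)\notin S$, then any point of $I(u)\cap I(r)$ is at least $t(v)$. So $u$ and $r$ both have a child with label greater than $t(v)$. These children are leaves, and they form a reticulated cherry. Otherwise, all arcs at $v$ are in $S$. Then $v$ is a tree node whose children are leaves, and two of them form a cherry. Reduce the pair that we found. Any node that is suppressed has both of its remaining arcs in $S$, and its remaining child is a leaf. Thus, the reduced network inherits a support tree and a labelling in which no lifespan has shrunk. It is orchard by induction, and hence so is $N$.
\end{proof}

\section{Orchard network space}
From now on, all networks are binary. After defining the moves, we prove the upper bound for rNNI moves and then the matching lower bound. Tail moves and head moves are treated last.

\subsection{Rearrangement moves}\label{sec:moves}
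We use the notation of~\cite{source} and the notion of distance from~\cite{tail,janssen}.

\begin{definition}
Let $e$ be an arc of a network $N$, and let $x$ be either a tree node that is the tail of $e$, or a reticulation that is the head of $e$. Let $(p,x)$ and $(x,c)$ be the other arcs at $x$, and let $(z,w)$ be an arc not incident with $x$. The move
\[(p,x,c)\move{e}(z,w)\]
replaces $(p,x),(x,c),(z,w)$ by $(p,c),(z,x),(x,w)$. It is allowed only if the result is a network. It is a \emph{tail move} if $x$ is the tail of $e$, and a \emph{head move} otherwise. It is a \emph{distance-$d$} move if $N-x$ contains an undirected path with at most $d$ nodes from $\{p,c\}$ to $\{z,w\}$. An \emph{rNNI move} is a distance-1 tail or head move.
\end{definition}

Each move can be undone by a move of the same kind. Let $\Orch(n,k)$ be the set of orchard networks with $k$ reticulations on a fixed set $X$ of $n$ leaves. Each kind of move turns this set into a graph, and $\diam(n,k)$ denotes its diameter under rNNI moves. When we say that two networks are \emph{joined} by some number of moves, we always mean that all intermediate networks are orchard.

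The next lemma lets us check a sequence of moves on a small network and then use it inside a large one.

\begin{lemma}\label{lem:local}
Let $M$ and $M'$ be orchard networks that differ by a distance-$d$ tail (head) move. Then the same is true of $MW$ and $M'W$, for any sequence $W$ of splits and transfers. It is also true of the networks obtained by substituting $M$ and $M'$ for a leaf of an orchard network $K$.
\end{lemma}
\begin{proof}
All these networks are orchard by Observation~\ref{obs:words}. Identify each leaf of $M$ with the first node that $W$ inserts on its pendant arc, if there is one. Distinct leaves give distinct nodes, so $M$ becomes a subgraph of $MW$. The rest of $MW$, and the way in which it is attached, depend only on $W$. Performing the move inside this subgraph therefore gives $M'W$, and a path that certifies its distance in $M$ also does so in $MW$. For substitution, argue in the same way after identifying the root of $M$ with the parent of the leaf of $K$.
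\end{proof}

\subsection{An upper bound for rNNI moves}
We store reticulations in the following structure. In the terminology of~\cite{janssen,source}, they are then \emph{at the top}.

\begin{definition}
Let $\omega=\omega_1\cdots\omega_j$ be a possibly empty word over $\{+,-\}$. The \emph{ladder} $L_\omega(a,b)$ arises from the tree $(a,b)$ by $j$ transfers, of which the $i$th is $a\to b$ if $\omega_i=+$ and $b\to a$ otherwise. The $j$ added arcs are its \emph{rungs}. For an ordered tree $T=(A,B)$, the network $L_\omega(T)=L_\omega(A,B)$ is obtained by substituting $A$ for $a$ and $B$ for $b$.
\end{definition}

We have $L_\emptyset(T)=T$ and $L_\omega(B,A)=L_{-\omega}(A,B)$, where $-\omega$ is $\omega$ with all signs changed. We regard the nodes of $T$ of positive depth as nodes of $L_\omega(T)$.

The moves in the next two lemmas come from~\cite{janssen} (see also \cite[Lemma~6]{source}) and from \cite[Lemma~9]{source}, respectively. We include the short proofs.

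\begin{lemma}\label{lem:flip}
In a network $L_\omega(a,b)W$, all signs in any prefix of $\omega$ can be changed by one distance-1 head move. Consequently, if $\omega$ and $\omega'$ both have length $k$, then $L_\omega(T)$ and $L_{\omega'}(T)$ are joined by at most $k$ such moves.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}, it suffices to turn $L_\omega(a,b)$ into $L_{-\omega}(a,b)$. By symmetry, assume that $\omega$ ends in $+$. Let $(x,y)$ be the last rung, and let $z$ be the other parent of $y$. The move $(x,y,b)\move{(z,y)}(x,a)$ just interchanges $a$ and $b$, as required. For the second statement, correct the letters from last to first.
\end{proof}

A \emph{rotation} at a node $q$ of an ordered tree replaces the subtree $((A,C),B)$ at $q$ by $(A,(C,B))$, or conversely. If $q$ is the top, then $C$ changes sides while $A$ and $B$ do not.

\begin{lemma}\label{lem:rotate}
If $T$ and $T'$ differ by a rotation at $q$, then $L_\omega(T)$ and $L_\omega(T')$ are joined by at most two distance-1 tail moves. One move suffices if $q$ is not the top.
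\end{lemma}
\begin{proof}
The trees $((a,c),b)$ and $(a,(c,b))$ differ by one distance-1 tail move of the pendant arc of $c$. By Lemma~\ref{lem:local}, this settles the cases in which $q$ is not the top or $\omega$ is empty. By the same lemma, it remains to join $L_\omega((a,c),b)$ to $L_\omega(a,(c,b))$ for nonempty $\omega$. By symmetry, assume that $\omega=\omega'{+}$. Let $(x,y)$ be the last rung and $u$ the parent of $c$, and apply
\[(x,u,a)\move{(u,c)}(x,y)\qquad\text{and then}\qquad(x,u,y)\move{(u,c)}(y,b);\]
see Figure~\ref{fig:rotate}. The intermediate graph arises from $L_{\omega'}((a,c),b)$ by the transfer $c\to b$, so it is an orchard network.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55,thick,every node/.style={font=\footnotesize}]
\foreach \s/\ux/\uy/\lx/\ly in {0/-1/-3/-1.5/-3, 6/0/-2/0/-1.6, 12/1/-3/1.5/-3}{
\begin{scope}[xshift=\s cm]
\draw (0,.6)--(0,0)--(-1,-1)--(-1,-4) node[below]{$a$};
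\draw (0,0)--(1,-1)--(1,-4) node[below]{$b$};
\draw[-Latex] (1,-1)--(-1,-1);
\draw[-Latex] (-1,-2) node[left]{$x$} -- (1,-2) node[right]{$y$};
\draw (\ux,\uy)--(0,-4) node[below]{$c$};
\node at (\lx,\ly) {$u$};
\fill (\ux,\uy) circle (.1);
\foreach \px/\py in {0/.6,0/0,-1/-1,1/-1,-1/-2,1/-2,-1/-4,0/-4,1/-4}
  {\fill (\px,\py) circle (.1);}
\end{scope}}
\draw[-Latex] (2.4,-2)--(3.6,-2);
\draw[-Latex] (8.4,-2)--(9.6,-2);
\end{tikzpicture}
\caption{The two moves in the proof of Lemma~\ref{lem:rotate}, for $\omega={-}{+}$. Arcs that are not horizontal point down.}
\label{fig:rotate}
\end{figure}

Let $u$ and $v$ be incomparable nodes of $T$. We obtain $L_\omega(T)[u\to v]$ from $L_\omega(T)$ by subdividing the arcs entering $u$ and $v$ with nodes $p$ and $r$, respectively, and adding the arc $(p,r)$. This network is orchard: we can first build the part in which $u$ and $v$ are leaves, then apply the transfer $u\to v$, and finally substitute the subtrees at $u$ and $v$. If $u$ and $v$ are the children of the top, then $(p,r)$ is simply a new last rung.

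We now show that $(p,r)$ can always be made into a rung. The moves resemble those in \cite[Lemmas~7 and~8]{source}. What matters for us is that $T$ is left unchanged and that the cost depends only on its height.

\begin{lemma}\label{lem:transfer}
If $T$ has height at most $h$, then $L_\omega(T)[u\to v]$ is joined to $L_{\omega+}(T)$ or $L_{\omega-}(T)$ by at most $2h-1$ distance-1 tail moves.
\end{lemma}
\begin{proof}
We abbreviate the network to $[u\to v]$, and write $\bar u,\bar v$ for the parents of $u,v$ in $T$. As long as $\dep(u)+\dep(v)>2$, we decrease this sum by one as follows.

If $\bar u$ is incomparable with $v$, let $z$ be the parent of $\bar u$ in the network. The move $(\bar u,p,u)\move{(p,r)}(z,\bar u)$ gives $[\bar u\to v]$.

If $\bar v$ is incomparable with $u$, let $z$ be the parent of $\bar v$ in the network and $v'$ the sibling of $v$ in $T$. The move $(z,\bar v,r)\move{(\bar v,v')}(r,v)$ gives $[u\to\bar v]$.

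Otherwise, $\bar u$ and $\bar v$ are both above $u$ and $v$, so they are the same node $w$, which is not the top. Let $q$ be the parent and $s$ the sibling of $w$ in $T$. Let $T^\circ$ be $T$ with the subtrees at $u,v,s$ replaced by leaves with these names. Up to symmetry, its subtree at $q$ is $((u,v),s)$. We have $[u\to v]=L_\omega(T^\circ)W$, where $W$ applies the transfer $u\to v$ and then restores the three subtrees. Using Lemmas~\ref{lem:rotate} and~\ref{lem:local}, rotate the subtree of $T^\circ$ at $q$ into $(u,(v,s))$. In the resulting network, the first branch below $q$ (or below the ladder) leads to a node with children $u$ and $r$, the second leads to a node with children $r$ and $s$, and the child of $r$ is $v$. This network is $[s\to v]$, and $\dep(s)=\dep(u)-1$.

There are at most $2h-2$ steps. Each takes one move, except that the third kind may take two if $q$ is the top. In that case the sum of the depths is $4$, so it occurs at most once.
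\end{proof}

Splits can be handled at the same cost. For a node $g$ of $T$ of positive depth and a new leaf $b$, let $T+_g b$ be the ordered tree obtained by attaching $b$ to the arc entering $g$.

\begin{lemma}\label{lem:split}
The networks $L_\omega(T+_f b)$ and $L_\omega(T+_g b)$ are joined by at most $\dep(f)+\dep(g)$ distance-1 tail moves, where depths are taken in $T$.
\end{lemma}
\begin{proof}
Moving $b$ between the arc entering a node of depth at least 2 and the arc entering its parent is a rotation at a node other than the top. Moving $b$ between the two arcs leaving the top is a rotation at the top. So we can raise $b$ to an arc leaving the top, change sides if necessary, and lower $b$ to the arc entering $g$. By Lemma~\ref{lem:rotate}, this takes at most $(\dep(f)-1)+2+(\dep(g)-1)$ moves.
\end{proof}

We now go through the splits and transfers of a network in order, and keep the part that has been processed in the shape of a fixed reference tree $R$.

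\begin{lemma}\label{lem:sweep}
Let $N=L_\omega(a,b)W$ be a network on $X$, and let $R$ be an ordered tree on $X$ of height $h$, with $a$ on its left side and $b$ on its right side. Then $N$ is joined to a network $L_{\omega'}(R)$ by at most $(2h-1)|W|$ distance-1 tail moves.
\end{lemma}
\begin{proof}
We maintain a network $L_\sigma(R|Y)W'$, where $W'$ is a suffix of $W$ and $Y\supseteq\{a,b\}$ is the set of leaves that exist before $W'$ is applied. Initially, $Y=\{a,b\}$ and $W'=W$. It suffices to remove the first operation of $W'$ using at most $2h-1$ moves, and by Lemma~\ref{lem:local} we may ignore the later operations while doing so. Put $T=R|Y$, which has height at most $h$.

If the operation is a transfer $x\to y$, then it produces $L_\sigma(T)[x\to y]$, and Lemma~\ref{lem:transfer} applies. If it is a split of $y$ from $x$, then it produces $L_\sigma(T+_x y)$. Since $Y$ meets both sides of $R$, we have $R|(Y\cup\{y\})=T+_g y$ for a node $g$ whose depth in $T$ is positive and at most $h-1$. So Lemma~\ref{lem:split} applies.
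\end{proof}

\begin{lemma}\label{lem:common}
Let $n\ge2$, $h=\ceil{\log_2 n}$ and $N_1,N_2\in\Orch(n,k)$. There is an ordered tree $R$ such that each of $N_1,N_2$ is joined to a network of the form $L_\omega(R)$ by at most $(2h-1)(n+k-2)$ distance-1 tail moves.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:words}, $N_i=L_\emptyset(a_i,b_i)W_i$ with $|W_i|=n+k-2$. Whether the pairs $\{a_1,b_1\}$ and $\{a_2,b_2\}$ are equal, overlapping or disjoint, we can divide $X$ into parts of sizes $\ceil{n/2}$ and $\lfloor n/2\rfloor$ that separate both pairs. Let the sides of $R$ be trees of minimum height on these parts. Then $R$ has height $h$. Interchange the names of $a_i$ and $b_i$ if necessary, and apply Lemma~\ref{lem:sweep}.
\end{proof}

\subsection{The diameter of the rNNI space}
For the lower bound, we compare the size of the space with the number of networks near a given one. Orchard networks are enumerated in~\cite{crp}, but a simple estimate is enough here.

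\begin{lemma}\label{lem:count}
For $n\ge2$, we have $|\Orch(n,k)|\ge(n-1)!\,(n-1)^k$.
\end{lemma}
\begin{proof}
There are $1\cdot3\cdots(2n-3)\ge(n-1)!$ trees on $X$. Fix $a\in X$, and apply a transfer $a\to b$ to a network $N\in\Orch(n,k-1)$. The result determines $b$, which is the only grandchild of the parent of $a$. Reducing $(b,a)$ then recovers $N$. Hence, $|\Orch(n,k)|\ge(n-1)|\Orch(n,k-1)|$.
\end{proof}

The next lemma is a version of the argument of Sleator, Tarjan and Thurston~\cite{stt}. Moves in different parts of a network commute, so a sequence of moves can be described without recording its global order.

\begin{lemma}\label{lem:ball}
Let $N$ be a network with $n$ leaves and $k$ reticulations, and let $\nu=n-1+2k$ be its number of nodes of degree 3. At most $4^\nu\,64^{dm}$ networks can be reached from $N$ by at most $m$ distance-$d$ moves, even if non-orchard networks are allowed.
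\end{lemma}
\begin{proof}
Moves preserve the node set and all indegrees. If two acyclic orientations of a graph have the same indegrees, then they are equal, since otherwise the arcs on which they differ would contain a directed cycle (cf.~\cite{orient}). So it suffices to count the underlying undirected graphs on $V(N)$.

View each edge of $N$ as a pair of half-edges, and fix a linear order on all half-edges. A \emph{configuration} assigns the half-edges to the nodes so that each node has the same degree as in $N$. It describes an undirected multigraph. An \emph{exchange} takes an edge whose halves $\alpha,\alpha'$ lie at distinct nodes $u,v$ of degree 3, together with half-edges $\beta\ne\alpha$ at $u$ and $\beta'\ne\alpha'$ at $v$. It moves $\beta$ to $v$ and $\beta'$ to $u$. We say that it \emph{involves} $u$ and $v$.

A distance-$d$ move $(p,x,c)\move{e}(z,w)$ can be carried out by at most $d$ exchanges. Indeed, take a shortest undirected path $v_1,\dots,v_s$ from $\{p,c\}$ to $\{z,w\}$ in $N-x$. Regard $x$ as subdividing an edge $f_0=pc$, and put $f_i=v_iv_{i+1}$ for $0<i<s$ and $f_s=zw$. The distinct edges $f_{i-1}$ and $f_i$ meet in $v_i$, which therefore has degree 3. One exchange involving $x$ and $v_i$ slides $x$ from $f_{i-1}$ to $f_i$.

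Given a sequence of exchanges, we make a list for each node $u$ of degree 3. For every exchange involving $u$, in order, the list records the ranks of $\alpha$ and $\beta$ among the three half-edges that are then at $u$. Each entry has six possible values.

We claim that two sequences with the same initial configuration and the same lists have the same final configuration. Suppose that the first sequence begins with an exchange $\mu$ involving $u$ and $v$. Let $\mu'$ be the first exchange in the second sequence that involves $u$ or $v$, say $u$. Until $\mu'$, the half-edges at $u$ and $v$ do not change. The first entry of the list of $u$ thus shows that $\mu'$ uses the same edge as $\mu$, so it also involves $v$. The first entries of the two lists now give $\mu'=\mu$. The exchanges before $\mu'$ involve neither $u$ nor $v$, so we can move $\mu'$ to the front without changing the lists or the outcome. The claim follows by induction on the length.

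For sequences of at most $\ell=dm$ exchanges, the $\nu$ lists have total length at most $2\ell$. The binomial theorem gives $\binom{\nu+2\ell}{\nu}3^{-\nu}\le(4/3)^{\nu+2\ell}$. So the number of possible families of lists is at most
\[\binom{\nu+2\ell}{\nu}6^{2\ell}\le3^\nu(4/3)^{\nu+2\ell}\,6^{2\ell}=4^\nu\,64^\ell.\qedhere\]
\end{proof}

Counting gives nothing when $n$ is small, so we combine it with a second argument.

\begin{lemma}\label{lem:lower}
For $n\ge2$, there are two networks in $\Orch(n,k)$ such that every sequence of distance-$d$ moves from one to the other has length at least
\[\max\left\{\frac{k-1}{3},\ \frac{(n+k-1)(\log_2(n-1)-4)}{6d}\right\}.\]
For fixed $d$ and $(n,k)\ne(2,0)$, some pair requires $\Omega((n+k)\log n)$ moves.
\end{lemma}
\begin{proof}
Let $k\ge1$, and count the arcs of $L_\omega(T)$ that join two reticulations. There are $k-1$ of them if $\omega$ is constant, and none if $\omega$ alternates. A move replaces only three arcs, which gives the first bound.

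If $m$ moves suffice for every pair, then $4^\nu64^{dm}\ge(n-1)!\,(n-1)^k$ by Lemmas~\ref{lem:count} and~\ref{lem:ball}. Since $(n-1)!\ge((n-1)/4)^{n-1}$, we obtain
\[6dm\ge(n+k-1)\log_2(n-1)-2(n-1)-2\nu=(n+k-1)(\log_2(n-1)-4).\]

For $n\ge33$, the second bound is $\Omega((n+k)\log n)$. For $n<33$ and $(n,k)\ne(2,0)$, the space has at least two elements. So some pair requires at least $\max\{1,(k-1)/3\}$ moves, which is $\Omega((n+k)\log n)$ in this range.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $k\ge0$,
\[\max\left\{\frac{k-1}{3},\ \frac{(n+k-1)(\log_2(n-1)-4)}{6}\right\}\le\diam(n,k)\le4(n+k)\ceil{\log_2 n}.\]
Apart from the one-element space $\Orch(2,0)$, we have $\diam(n,k)=\Theta((n+k)\log n)$, with absolute implied constants.
\end{theorem}
\begin{proof}
The lower bounds are Lemma~\ref{lem:lower} with $d=1$. Put $h=\ceil{\log_2 n}$. By Lemmas~\ref{lem:common} and~\ref{lem:flip}, any two networks in $\Orch(n,k)$ are joined by at most $2(2h-1)(n+k-2)+k\le4(n+k)h$ rNNI moves.
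\end{proof}

The bound of~\cite{source} has coefficient $1$ in front of $n\log_2 n$. A different way of balancing retains this coefficient, which is preferable when $k$ is small.

\begin{theorem}\label{thm:avl}
For all $n\ge2$ and $k\ge0$,
\[\diam(n,k)\le\diam(n-1,0)+6(k+1)\log_2 n+8n\le(n+6k)\log_2 n+O(n).\]
\end{theorem}
\begin{proof}
In an \emph{AVL tree}, the heights of the two subtrees below each tree node differ by at most one. We use two standard facts~\cite[Section~6.2.3]{knuth}. An AVL tree with at most $n$ leaves has height at most $h=\frac32\log_2 n$. After a split, at most two rotations turn it into an AVL tree again.

Proceed as in Lemma~\ref{lem:sweep}, but maintain an AVL tree in place of $R|Y$. A split now costs at most four moves (Lemma~\ref{lem:rotate}), and a transfer at most $2h-1$ (Lemma~\ref{lem:transfer}). Fix a leaf $l$. At the end, at most $h-1$ rotations at the top move all other leaves away from the side of $l$, because each can be chosen to decrease the depth of $l$. Thus, every network is joined to some $L_\omega(l,T)$ by at most $4(n-2)+k(2h-1)+2(h-1)$ moves. Two networks of this form are joined by at most $\diam(n-1,0)+k$ moves, by Lemmas~\ref{lem:local} and~\ref{lem:flip}. Adding up gives the first inequality. The second follows from the bound $\diam(n-1,0)\le n\log_2 n+O(n)$ of Li, Tromp and Zhang~\cite{ltz}, stated there for unrooted trees with $n$ leaves.
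\end{proof}

\subsection{Connectedness under local tail moves}
So far, we have used head moves only to reorient rungs. With a third leaf, tail moves can do this as well.

\begin{lemma}\label{lem:tailflip}
If $R$ has at least three leaves and $\omega,\omega'$ have length $k$, then $L_\omega(R)$ and $L_{\omega'}(R)$ are joined by at most $8k$ distance-1 tail moves.
\end{lemma}
\begin{proof}
By symmetry and Lemma~\ref{lem:local}, assume that $R=(a,(b,c))$. For $0\le i\le k$, let $N_i(\omega)$ arise from $L_{\omega_1\cdots\omega_i}(R)$ by the transfers between $a$ and $b$ that are specified by $\omega_{i+1},\dots,\omega_k$. This is $L_\omega(a,b)$ with $c$ attached on the side of $b$, below exactly $i$ rungs. So $N_i(\omega)$ and $N_{i-1}(\omega)$ differ by one distance-1 tail move of the pendant arc of $c$. Moreover, the three rotations
\[(a,(b,c)),\quad((a,c),b),\quad(c,(a,b)),\quad((b,c),a)\]
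interchange the sides of $R$. By Lemmas~\ref{lem:rotate} and~\ref{lem:local}, we can therefore change the first $i$ signs of $\omega$ in $N_i(\omega)$ using six moves.

Start from $N_k(\omega)=L_\omega(R)$. For $i=k,\dots,1$, correct the $i$th letter in this way if necessary, and then raise $c$ past the $i$th rung. Finally, lower $c$ again using $k$ moves.
\end{proof}

\begin{theorem}\label{thm:tail}
Fix $d\ge1$, and let $n\ge2$ and $(n,k)\ne(2,0)$. Then $\Orch(n,k)$ is connected under distance-$d$ tail moves if and only if $n\ge3$. In that case, its diameter is $\Theta((n+k)\log n)$, and is at most $4(n+k)\ceil{\log_2 n}+6k$.
\end{theorem}
\begin{proof}
For $n\ge3$, the upper bound follows from Lemmas~\ref{lem:common} and~\ref{lem:tailflip}, and the lower bound from Lemma~\ref{lem:lower}.

For $n=2$ and $k\ge1$, the space consists of the ladders $L_\omega(a,b)$. We show that no tail move leads from a ladder whose word ends in $+$ to one whose word ends in $-$. In the first ladder, the parent $r$ of $b$ is a reticulation, and all reticulations are above $r$. In the second, the parent of $b$ is the tail of a rung. So the move must put the tail $x$ of an arc $(x,y)$ on $(r,b)$, where $y$ is a reticulation. A directed path from $y$ to $r$ in the first ladder avoids $x$ and $b$, so it survives the move. Together with $(r,x)$ and $(x,y)$, it forms a directed cycle, a contradiction.
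\end{proof}

\subsection{Connectedness under local head moves}
With head moves, we first bring the head of a transfer next to its tail, so that it forms a triangle or a rung.

\begin{lemma}\label{lem:triangle}
Let $T$ have height $h$, and let $u'$ be the sibling of $u$ in $T$. Then $L_\omega(T)[u\to v]$ and $L_\omega(T)[u\to u']$ are joined by $O(h)$ distance-2 head moves.
\end{lemma}
\begin{proof}
While the parent $\bar v$ of $v$ is incomparable with $u$, a distance-1 head move of $(p,r)$ turns $[u\to v]$ into $[u\to\bar v]$. After fewer than $h$ such moves, the sibling $g$ of $v$ is above $u$. If $g=u$, we are done. Otherwise, let $v'$ be the child of $g$ in $T$ that is not above $u$. It suffices to reach $[u\to v']$ in at most five moves, since this step is repeated fewer than $h$ times.

If $\bar v$ is not the top or $\omega$ is empty, then $(\bar v,g)$ is an arc of the network. So $(\bar v,r,v)\move{(p,r)}(g,v')$ is a distance-2 move, and it gives $[u\to v']$.

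Otherwise, let $(x,y)$ be the last rung, and let $z$ be the other parent of $y$. We may assume that $y$ is the parent of $g$, at the cost of applying Lemma~\ref{lem:flip} before and after this step. Apply
\[(z,y,g)\move{(x,y)}(g,v'),\qquad(x,r,v)\move{(p,r)}(y,v'),\qquad(g,y,r)\move{(x,y)}(z,g).\]
The first and third are distance-1 moves, and the second is a distance-2 move because $x$ and $y$ are adjacent. The result is $[u\to v']$. To check the intermediate graphs, let $\omega'$ be $\omega$ without its last letter, and let $T^\circ$ be $T$ with the subtrees at $u,v,v'$ replaced by leaves. Both graphs arise from $L_{\omega'}(T^\circ)$ by applying the transfer $v\to v'$, then the transfer $u\to v$ or $u\to v'$, respectively, and then restoring the subtrees. Hence, they are orchard networks.
\end{proof}

For a tree node $q$ of $T$ with children $u$ and $v$, we write $L_\omega(T)[q]$ for either of $L_\omega(T)[u\to v]$ and $L_\omega(T)[v\to u]$, and say that $q$ is \emph{marked}. By Lemmas~\ref{lem:flip} and~\ref{lem:local}, the two choices are joined by at most two distance-1 head moves. The mark is the last rung if $q$ is the top, and a triangle otherwise. As in~\cite{janssen}, we use it to modify the tree.

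\begin{lemma}\label{lem:mark}
For each $\omega$, any two networks of the form $L_\omega(T)[q]$, with $T$ an ordered tree on $\{a,b,c\}$, are joined by $O(1)$ distance-2 head moves. The constant does not depend on $\omega$.
\end{lemma}
\begin{proof}
For a leaf $x$, consider the networks in which $x$ is a child of the top of $T$. Let $U_x$ contain those in which the top is marked, and $D_x$ the others. Interchanging the sides of $T$ amounts to replacing $\omega$ by $-\omega$, which takes at most one move. So the networks within each of these six classes are joined by at most three moves.

Let $T=((a,c),b)$, let $w$ be the parent of $a$ and $c$ in $T$, and consider $M=L_\omega(T)[a\to b]$. By Lemma~\ref{lem:triangle}, $M$ is joined to $L_\omega(T)[a\to c]\in D_b$ by $O(1)$ moves. Let $s$ be the parent of $r$ in $M$ other than $p$. Since $(w,p)$ is an arc, $(p,r,b)\move{(s,r)}(w,c)$ is a distance-2 head move. It makes $p$ the parent of $a$ and $b$, and $(w,r)$ a new last rung. So it gives $L_{\omega+}((a,b),c)\in U_c$. By symmetry, $D_x$ and $U_y$ are joined by $O(1)$ moves whenever $x\ne y$. The sequence $D_a,U_b,D_c,U_a,D_b,U_c$ now connects all six classes.
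\end{proof}

By Lemma~\ref{lem:local}, this applies to any two adjacent tree nodes of a larger tree; if neither is the top, we use Lemma~\ref{lem:mark} with the empty word. Hence, when one of the two nodes is marked, $O(1)$ moves suffice to pass the mark to the other. They also suffice to perform a rotation on the three subtrees below the two nodes, leaving the mark on either node.

\begin{theorem}\label{thm:head}
Fix $d\ge2$, and let $n\ge2$ and $(n,k)\ne(2,0)$. Then $\Orch(n,k)$ is connected under distance-$d$ head moves if and only if $k\ge1$. In that case, its diameter is $\Theta((n+k)\log n)$. Under distance-1 head moves, it is connected if and only if $n=2$.
\end{theorem}
\begin{proof}
If $k=0$, then there are no head moves. Let $k\ge1$. The lower bound is Lemma~\ref{lem:lower}, so we prove the upper bound.

Write a given network as $L_\emptyset(T_0)[x\to y]\,W$, where $T_0$ is the tree built before the first transfer $x\to y$. Apply Lemma~\ref{lem:triangle}, and then pass the mark up to the top. By Lemma~\ref{lem:local}, this joins the network to $L_+(T_0)W$ in $O(n)$ moves. So we may assume that the two networks to be joined have the form $L_+(a_i,b_i)W_i$, with $|W_i|=n+k-3$. Choose $R$ of height $h=\ceil{\log_2 n}$ as in Lemma~\ref{lem:common}, and follow the proof of Lemma~\ref{lem:sweep}. The word $\sigma$ is now always nonempty.

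To remove a transfer, apply Lemma~\ref{lem:triangle} to $L_\sigma(T)[x\to y]$, and pass the mark up to the top, where it is a new rung. This takes $O(h)$ moves.

To remove a split, we must change the tree in $L_\sigma(T+_x y)$ to $T+_g y$. Regard the last rung as a mark on the top, and pass it down to the parent of $y$. The proof of Lemma~\ref{lem:split} uses at most $2h$ rotations. Before and after each of them, the parent of $y$ is one of the two tree nodes concerned. So we can perform each in $O(1)$ moves, keeping the mark on the parent of $y$. Then pass the mark back to the top. Again, this takes $O(h)$ moves.

After $O((n+k)h)$ moves, both networks have the form $L_\omega(R)$, and Lemma~\ref{lem:flip} joins them.

Finally, consider distance-1 head moves. For $n=2$, they connect the space by Lemma~\ref{lem:flip}. For $n\ge3$, we show that they fail, as they do for general networks~\cite{janssen}. Fix a leaf $l$. Some, but not all, networks in $\Orch(n,k)$ contain a path $\rho,v,l$, where $\rho$ is the root. In such a network, the other child of $v$ is not a reticulation, because it is above every node other than $\rho,v,l$. Thus, no reticulation is adjacent to $\rho$, $v$ or $l$, and every distance-1 head move preserves this path.
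\end{proof}

\section{Discussion}
We have shown that the rNNI space of orchard networks has diameter $\Theta((n+k)\log n)$. Each reticulation therefore contributes as much as a leaf, up to a constant factor, and the logarithmic factor does not grow with $k$. Since Lemma~\ref{lem:lower} allows arbitrary intermediate networks, permitting a search to leave the class would reduce the largest distance between orchard networks by at most a constant factor. For $n\ge3$ and $k\ge1$, the order of the diameter is also unchanged if only distance-1 tail moves, or only distance-2 head moves, are used.

We have not determined the leading constant. For large $n$, the two bounds in Theorem~\ref{thm:main} differ by a factor of about $24$, and to our knowledge the constant is unknown even for trees. A small diameter also does not imply that a random walk mixes quickly, so the mixing time of the rNNI walk on $\Orch(n,k)$ needs separate study.

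Finally, one may ask whether balancing gives a bound of $O((n+k)\log(n+k))$ for tree-based or arbitrary networks. Our proof does not carry over directly. In these classes, two arcs that leave the processed part of the network can enter the same reticulation, so a move in that part may create parallel arcs, and Lemma~\ref{lem:local} has no immediate analogue.

\end{document}
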